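\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The optimal regularizing effect and stabilization for doubly nonlinear diffusion problems with arbitrary nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a nonlocal or local diffusion operator of $p$-Laplacian type on a space of finite measure, and let $\gamma$ be any maximal monotone graph with $0\in\gamma(0)$. We prove that the solutions of $v_t+Au=0$, $v\in\gamma(u)$, with data in $L\log L$ satisfy $\|v(t+h)-v(t)\|_{L^1}\le C\sqrt{h/t}$, with $C$ independent of $\gamma$. For Leray--Lions operators on random walk spaces, $C$ is an absolute multiple of the $L\log L$ size of the datum. The exponent $1/2$ is the best possible, even for linear $A$ and smooth $\gamma^{-1}$. For the $p$-Laplacian and comparable operators we also prove that trajectories with data in $L^2$ have finite quadratic variation in $L^1$, and that every solution converges strongly as $t\to\infty$. No homogeneity, compactness or Poincar\'e inequality is used. Nonlinear and dynamical boundary conditions are included.

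\medskip\noindent\textbf{Keywords:} regularizing effect, asymptotic behaviour, completely accretive operators, random walks, weighted graphs, Stefan problem, Hele-Shaw problem, filtration equation.

\noindent\textbf{Mathematics Subject Classification:} 35K55, 35B65, 35B40, 47H06, 47H20.
\end{abstract}

\section{Introduction and preliminaries}

This article concerns the regularity in time and the large time behaviour of doubly nonlinear diffusion problems whose nonlinearities are arbitrary maximal monotone graphs. Our model problems are set on a subset $W$ of a metric random walk space $[X,d,m]$ with a reversible measure $\nu$, where $\nu(W\cup\partial_mW)<\infty$. The first one has a nonlinear boundary condition,
\begin{equation}\label{P1}
\left\{\begin{array}{ll}
v_t-\operatorname{div}_m\ba u=0,\quad v\in\gamma(u)&\text{in }(0,\infty)\times W,\\[4pt]
-\mathcal N u\in\beta(u)&\text{in }(0,\infty)\times\partial_mW,\\[4pt]
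v(0)=v_0&\text{in }W,
\end{array}\right.
\end{equation}
and the second one has a dynamical boundary condition,
\begin{equation}\label{P2}
\left\{\begin{array}{ll}
v_t-\operatorname{div}_m\ba u=0,\quad v\in\gamma(u)&\text{in }(0,\infty)\times W,\\[4pt]
v_t+\mathcal N u=0,\quad v\in\beta(u)&\text{in }(0,\infty)\times\partial_mW,\\[4pt]
v(0)=v_0&\text{in }W\cup\partial_mW.
\end{array}\right.
\end{equation}
The nonlocal Leray--Lions operator $\operatorname{div}_m\ba$ and the Neumann operator $\mathcal N$ are described in Subsection~\ref{ss:rw}. The graphs $\gamma$ and $\beta$ may have jumps, flat parts and bounded domains, so Stefan, Hele-Shaw, porous medium and obstacle problems are all of this form. Solera and Toledo \cite{ST} proved that both problems are well posed, also with source terms, on connected sets which support a Poincar\'e type inequality. The local models are studied in \cite{BCS,AIMT}, and recent work on graphs includes \cite{BHSW,MT}.

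We address the two questions that come after well-posedness. Does the evolution regularize in time, whatever the nonlinearity? Does every solution converge as $t\to\infty$?

The classical regularizing effects bound $v_t$ by $C/t$, and each of them needs special structure. Brezis' theorem \cite{Br} needs a linear $\gamma$. The theorem of B\'enilan and Crandall \cite{BC1} needs homogeneity; see \cite{H,HM} for later developments. Crandall and Pierre \cite{CP} treat $v_t+A\varphi(v)=0$ for linear $A$, with sign and size conditions on $\varphi\varphi''/(\varphi')^2$. For general $\gamma$ there is the bound of Alt and Luckhaus \cite{AL} on the product of the time increments of $v$ and $u$. It is not uniform in $\gamma$ as a bound on $v$, and it gives no information inside a jump of $\gamma$. In the nonlocal setting, $v$ is of course Lipschitz in time if $u$ is bounded. However, the constant so obtained depends on $\gamma$, and it blows up when the walk is rescaled to approximate a local operator.

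We show that a regularizing effect holds with no structure at all. Every solution of \eqref{P1} satisfies
\begin{equation}\label{intro1}
\|v(t+h)-v(t)\|_{L^1}\le 40\sqrt{\frac ht}\int_W|v_0|\log\Big(3+\frac{\nu(W)|v_0|}{\|v_0\|_{L^1}}\Big)d\nu\qquad(t,h>0),
\end{equation}
for all graphs $\gamma,\beta$, all monotone fluxes $\ba$ and all reversible walks. This is a case of Theorem~\ref{thm:reg}, which is stated for a class of completely accretive operators and also covers \eqref{P2} and local equations with measurable coefficients. The exponent $1/2$ is optimal (Theorem~\ref{thm:opt}). There are a symmetric Markov generator $-A$, a smooth increasing $\varphi$ and a bounded solution of $v_t+A\varphi(v)=0$ which, as a curve in $L^1$, is at no time H\"older continuous with a larger exponent. Optimality refers to the whole class of operators. We do not determine the best exponent for a fixed operator such as the Euclidean Laplacian.

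The usual approach to the second question \cite{DS} requires precompact orbits, which are hard to obtain when the operator does not smooth in space. For linear convolution operators on bounded domains, Andreu, Maz\'on, Rossi and Toledo \cite{AMRT} proved convergence when $\gamma$ is a continuous function. The two-phase Stefan problem in $\R^N$ is considered in \cite{CS}. Without compactness, Bruck \cite{Bru} proved strong convergence for gradient flows of even convex functionals on Hilbert spaces, and Baillon \cite{Ba} showed that it can fail without evenness. Order-preserving contractions of $L^1$ need not even have strongly convergent ergodic averages \cite{KL}. We obtain a doubly nonlinear counterpart of Bruck's inequality. If the flux is odd, as it is for the $p$-Laplacian, the solutions of \eqref{P1} with $v_0\in L^2$ satisfy
\begin{equation}\label{intro2}
\|v(t)-v(s)\|_{L^1}^2\le 80^2\,\nu(W)\big(\|v(s)\|_{L^2}^2-\|v(t)\|_{L^2}^2\big)\qquad(0\le s\le t).
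\end{equation}
Hence every solution with an integrable datum converges strongly in $L^1$. Theorem~\ref{thm:stab} contains this result and its version for \eqref{P2}.

The proofs rest on cutting the range of $v$ into $n$ thin bands. Truncation to a band commutes with the operator, up to an error controlled by the decay of the Kruzhkov type entropies $\int(v-e)^+$ (Lemma~\ref{lem:trunc}). In each band we test the equation at one time against the solution at another time, as is done globally in \cite{AL,Bru}. The width of the band in the variable $u$ then cancels, and with it all dependence on $\gamma$. Motion inside the bands contributes $O(1/n)$ and motion across them contributes $O(nh/t)$, which gives the square root. The examples of Section~\ref{sec:opt} are networks in which a periodic signal travels for a long time with little loss. They are built from a property of the simple random walk proved in Appendix~\ref{app}.

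\subsection{Metric random walk spaces}\label{ss:rw}

We follow the terminology of \cite{ST}. A metric random walk space is a Polish space $(X,d)$ with a measurable family $(m_x)_{x\in X}$ of probability measures. A $\sigma$-finite measure $\nu$ is reversible if $dm_x(y)\,d\nu(x)$ is symmetric in $x$ and $y$. The boundary of $W$ is $\partial_mW=\{x\notin W:m_x(W)>0\}$. The main examples are $\R^N$ with $dm_x(y)=J(x-y)\,dy$, and graphs with symmetric weights $w_{xy}$, for which $\nu(\{x\})=\sum_yw_{xy}$ and $m_x(\{y\})=w_{xy}/\nu(\{x\})$.

By a \emph{flux} we mean a function $\ba(x,y,r)$ which is measurable in $(x,y)$, continuous and nondecreasing in $r$, bounded when $r$ is bounded, and such that
\[
\ba(x,y,0)=0,\qquad \ba(x,y,r)=-\ba(y,x,-r).
\]
All the Leray--Lions functions of \cite{ST} are fluxes. Given $\Omega\subset X$ of finite measure, put
\[
A_mu(x)=-\int_\Omega\ba(x,y,u(y)-u(x))\,dm_x(y),\qquad u\in L^\infty(\Omega,\nu).
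\]
Writing $\nabla u(x,y)=u(y)-u(x)$, reversibility gives
\begin{equation}\label{ibp}
\int_\Omega \zeta\,A_mu\,d\nu=\frac12\int_\Omega\int_\Omega\ba(x,y,\nabla u)\,\nabla\zeta\,dm_x(y)\,d\nu(x).
\end{equation}
For $\Omega=W\cup\partial_mW$, the restrictions of $A_mu$ to $W$ and to $\partial_mW$ are $-\operatorname{div}_m\ba u$ and $\mathcal Nu$. This is the Neumann operator $\mathcal N_1$ of \cite{ST}. The operator $\mathcal N_2$ of that paper is obtained by setting $\ba=0$ on $\partial_mW\times\partial_mW$.

\subsection{Completely accretive operators and a sector condition}

From now on $(\Omega,\nu)$ is any finite measure space. We write $\|\cdot\|_q$ for the norm of $L^q=L^q(\Omega,\nu)$, $\ip{\cdot}{\cdot}$ for the product of $L^2$, and $\chi_E$ for the characteristic function of $E$.

\begin{assumption}\label{as1}
The operator $A:D(A)\subset L^\infty\to L^\infty$ is single-valued, $A0=0$, $D(A)$ is dense in $L^1$, and $I+\lambda A$ maps $D(A)$ onto $L^\infty$ for every $\lambda>0$. Moreover, $A$ is completely accretive in the sense of \cite{BC2}, that is,
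\begin{equation}\label{ca}
\int_{\{u>\tilde u+c\}}(Au-A\tilde u)\ge0\qquad\text{for all }u,\tilde u\in D(A),\ c\ge0.
\end{equation}
\end{assumption}

Integrating \eqref{ca} in $c$ shows that $A$ is monotone in $L^2$. Also by \eqref{ca}, the resolvents $J_\lambda=(I+\lambda A)^{-1}$ satisfy
\begin{equation}\label{res}
\int(J_\lambda f-J_\lambda\tilde f-c)^+\le\int(f-\tilde f-c)^+\qquad(c\ge0).
\end{equation}
In particular they preserve order and are contractions in $L^1$ and in $L^\infty$.

\begin{assumption}\label{as2}
There is $\kappa\ge1$ such that, whenever $u,\tilde u\in D(A)$ are both nonnegative or both nonpositive,
\begin{equation}\label{sector}
\ip{Au}{\tilde u}\le\kappa\big(\ip{Au}{u}+\ip{A\tilde u}{\tilde u}\big).
\end{equation}
If this holds with $|\ip{Au}{\tilde u}|$ on the left, we say that the \emph{two-sided sector condition} holds.
\end{assumption}

If $A$ is contained in the subdifferential of a convex functional $\mathcal E\ge0$ with $\mathcal E(0)=0$, then \eqref{sector} holds with $\kappa=1$, because $\ip{Au}{\tilde u-u}\le\mathcal E(\tilde u)\le\ip{A\tilde u}{\tilde u}$. Some such condition is needed: $A=d/dx$ on the circle satisfies Assumption~\ref{as1}, and its flow neither regularizes nor converges.

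\begin{assumption}\label{as3}
The set $\Omega$ is the disjoint union of measurable sets $\Omega_1$ and $\Omega_2$, and $\gamma,\beta$ are maximal monotone graphs in $\R\times\R$ with $0\in\gamma(0)\cap\beta(0)$. We put $\gamma_x=\gamma$ for $x\in\Omega_1$ and $\gamma_x=\beta$ for $x\in\Omega_2$. By the \emph{case of one graph} we mean $\Omega_2=\emptyset$ and $\beta=\gamma$.
\end{assumption}

These assumptions are in force from Section~\ref{sec:stat} through Subsection~\ref{ss:stab}. They are preserved when $A,\gamma,\beta$ are replaced by $-A(-\,\cdot)$, $-\gamma(-\,\cdot)$, $-\beta(-\,\cdot)$. Thus every statement on positive parts has a counterpart for negative parts.

\section{Stationary problems}\label{sec:stat}

\subsection{Level sets and truncations}

The first lemma lets us move a function off its level sets without changing $Au$ much.

\begin{lemma}\label{lem:pert}
Let $u\in D(A)$, $g\in L^\infty$, $f_\lambda=u+\lambda(Au+g)$ and $u_\lambda=J_\lambda f_\lambda$. Along a sequence $\lambda\to0$ we have $Au_\lambda\to Au$ and $(u_\lambda-u)/\lambda\to g$, boundedly and a.e.
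\end{lemma}

\begin{proof}
We have $\|u_\lambda-u\|_\infty\le\lambda\|g\|_\infty$, so $Au_\lambda-Au=g-(u_\lambda-u)/\lambda$ is bounded. A weak limit point $z\in L^\infty$ of $Au_\lambda$ satisfies $\ip{z-A\tilde u}{u-\tilde u}\ge0$ for all $\tilde u\in D(A)$. The choice $\tilde u=J_1(u+z)$ gives $\tilde u=u$, hence $z=Au$. By monotonicity,
\[
\|Au_\lambda-Au\|_2^2\le\ip{Au_\lambda-Au}{g}\to0 ,
\]
and a subsequence converges a.e.
\end{proof}

\begin{lemma}\label{lem:kato}
Let $u,\tilde u\in D(A)$, $c\ge0$ and $\{u>\tilde u+c\}\subset E\subset\{u\ge\tilde u+c\}$. Then $\int_E(Au-A\tilde u)\ge0$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:pert} with $g=2\chi_E-1$. The characteristic functions of $\{u_\lambda>\tilde u+c\}$ converge a.e.\ to $\chi_E$, and we pass to the limit in \eqref{ca}.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $u\in D(A)$, $0\le k<k'$ and $T(r)=(r-k)^+-(r-k')^+$. Suppose that
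\[
\{u>k\}\subset E\subset\{u\ge k\},\qquad\{u>k'\}\subset E'\subset\{u\ge k'\}.
\]
Then there are $y_n\in D(A)$ such that $0\le y_n\le k'-k$, $y_n\to T(u)$ in $L^1$, and
\[
\limsup_n\|Ay_n-\chi_{E\setminus E'}Au\|_1\le\int_EAu+\int_{E'}Au .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} For $f\in L^\infty$ put $\delta_c(f)=\int(f-c)^+-\int(J_\lambda f-c)^+$. We claim that
\begin{equation}\label{comm}
\|J_\lambda T(f)-T(J_\lambda f)\|_1\le\delta_k(f)+\delta_{k'}(f).
\end{equation}
Let $w=k'-k$, $z=J_\lambda((f-k)^+)$ and $y=J_\lambda T(f)$. By \eqref{res}, $z\ge(J_\lambda f-k)^+$ and $\int z\le\int(f-k)^+$. Therefore
\[
\|\min\{z,w\}-T(J_\lambda f)\|_1\le\|z-(J_\lambda f-k)^+\|_1\le\delta_k(f).
\]
Again by \eqref{res}, $0\le y\le\min\{z,w\}$ and $\int(z-y)\le\int(f-k')^+$. Since $(z-w)^+\ge(J_\lambda f-k')^+$,
\[
\|\min\{z,w\}-y\|_1=\int(z-y)-\int(z-w)^+\le\delta_{k'}(f).
\]
This proves \eqref{comm}.

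\emph{Step 2.} Apply Lemma~\ref{lem:pert} with $g=\pm(\|Au\|_\infty+1)$, the sign being positive exactly on the union of $E\cap\{u=k\}$ and $E'\cap\{u=k'\}$. For a.e.\ $x$, both $f_\lambda(x)$ and $u_\lambda(x)$ are eventually above $k$ if $x\in E$, and below $k$ if $x\notin E$. The same holds for $k'$ and $E'$. As $f_\lambda-u_\lambda=\lambda Au_\lambda$, dominated convergence gives
\[
\frac{\delta_k(f_\lambda)}\lambda\to\int_EAu,\qquad\frac{\delta_{k'}(f_\lambda)}\lambda\to\int_{E'}Au,\qquad
\frac{T(f_\lambda)-T(u_\lambda)}\lambda\to\chi_{E\setminus E'}Au\ \text{ in }L^1.
\]
The functions $y_\lambda=J_\lambda T(f_\lambda)$ satisfy $\lambda Ay_\lambda=(T(f_\lambda)-T(u_\lambda))+(T(u_\lambda)-y_\lambda)$. By \eqref{comm} they have the required properties.
\end{proof}

\subsection{Existence of solutions and the associated semigroup}

\begin{definition}
A \emph{level} is a pair $\ell=(k,e)$, where $k\in\R$ and $e=e_1\chi_{\Omega_1}+e_2\chi_{\Omega_2}$ with $e_1\in\gamma(k)$ and $e_2\in\beta(k)$. Levels are ordered componentwise. For levels $\ell^-=(k^-,e^-)\le0\le\ell^+=(k^+,e^+)$ we write
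\[
[e^-,e^+]=\{v\in L^1:e^-\le v\le e^+\}.
\]
The closure in $L^1$ of the union of these order intervals is denoted by $\cD$.
\end{definition}

In the case of one graph we identify levels with points of $\gamma$. If $\gamma$ and $\beta$ have the same domain, and in particular in the case of one graph, $\cD$ consists of all $v\in L^1$ with $v(x)\in\overline{\operatorname{Ran}\gamma_x}$ a.e.

We use two elementary facts. First, every $s\in[0,e_i^+]$ is the value on $\Omega_i$ of some level between $0$ and $\ell^+$, because arcs of maximal monotone graphs are connected. Second, if each of the three components of a finite family of levels is sorted increasingly, the result is an increasing family of levels, because each graph is totally ordered.

Let $\cB$ be the operator in $L^1$ formed by the pairs $(v,Au)$ with $u\in D(A)$, $v\in L^\infty$ and $v\in\gamma_x(u)$ a.e. The next result follows a familiar pattern; compare \cite{BCS,CH,ST}.

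\begin{proposition}\label{prop:ex}
The operator $\cB$ is $T$-accretive in $L^1$. If $f\in[e^-,e^+]$ and $\tau>0$, there is $(v_\tau,Au_\tau)\in\cB$ with
\[
v_\tau+\tau Au_\tau=f,\qquad v_\tau\in[e^-,e^+],\qquad k^-\le u_\tau\le k^+ .
\]
Moreover, $v_\tau\to f$ in $L^1$ as $\tau\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1 (Accretivity).} Let $(v,Au),(\tilde v,A\tilde u)\in\cB$ and $E=\{u>\tilde u\}\cup\{v>\tilde v\}$. Then $E\subset\{u\ge\tilde u\}$ and $(v-\tilde v)^+=\chi_E(v-\tilde v)$. Lemma~\ref{lem:kato} gives $\int(v-\tilde v)^+\le\int(v-\tilde v+\tau(Au-A\tilde u))^+$.

\emph{Step 2 (Existence).} Let $\hat\gamma_x$ be the arc of $\gamma_x$ from $(k^-,e^-(x))$ to $(k^+,e^+(x))$, continued by two half-lines of slope $1$. It defines an everywhere defined, coercive, maximal monotone operator in $L^2$. The closure $\bar A$ of $A$ in $L^2$ is maximal monotone. Hence $\hat\gamma_x+\tau\bar A$ is maximal monotone and onto \cite[Chapter~II]{Br}, and $v+\tau z=f$ for some $(u,z)\in\bar A$ and $v\in\hat\gamma_x(u)$.

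By \eqref{ca}, $\ip{z}{(u-k^+)^+}\ge0$. On the other hand, $v-f\ge u-k^+$ where $u>k^+$. So $u\le k^+$, and likewise $u\ge k^-$. Thus $v\in[e^-,e^+]$ and $v\in\gamma_x(u)$. Since $u$ and $z$ are bounded, $u=J_1(u+z)\in D(A)$ and $z=Au$.

\emph{Step 3 (Limit as $\tau\to0$).} For $\tilde u\in D(A)$ we have $\ip{f-v_\tau-\tau A\tilde u}{u_\tau-\tilde u}\ge0$. So $\limsup\ip{f-v_\tau}{\tilde u}$ is bounded by a constant independent of $\tilde u$. By density the same bound holds for all $\tilde u\in L^1$, which forces $v_\tau\rightharpoonup f$.

For a level $(k,e)\ge0$, Lemma~\ref{lem:kato} with $\tilde u=0$ and $E=\{u_\tau>k\}\cup\{v_\tau>e\}$ gives $\int(v_\tau-e)^+\le\int(f-e)^+$. Together with weak lower semicontinuity on each $\Omega_i$, this yields
\[
\int_{\Omega_i}(v_\tau-s)^+\to\int_{\Omega_i}(f-s)^+\qquad\text{for }0\le s\le e_i^+.
\]
Integrating in $s$ we get $\|v_\tau^+\|_2\to\|f^+\|_2$. The same holds for negative parts, so $v_\tau\to f$ in $L^2$.
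\end{proof}

The Crandall--Liggett theorem \cite{CL} now applies on each interval $[e^-,e^+]$. For $v_0$ in this interval, define $v_i\in[e^-,e^+]$ by
\begin{equation}\label{euler}
v_i+\tau Au_i=v_{i-1},\qquad v_i\in\gamma_x(u_i),\qquad i\ge1 .
\end{equation}
Then $v_{\lfloor t/\tau\rfloor}$ converges in $L^1$, as $\tau\to0$, to the mild solution $v(t)$ of
\begin{equation}\label{ACP}
v'+\cB v\ni0,\qquad v(0)=v_0 .
\end{equation}
These solutions form a contraction semigroup in $L^1$, which extends by continuity to $\cD$. In what follows, \emph{solution} means mild solution.

\section{Doubly nonlinear diffusion problems}

\subsection{Estimates for the time discretization}

Fix $v_0\in[e^-,e^+]$ and a solution of \eqref{euler}. For a level $\ell=(k,e)\ge0$ put
\[
E_i(\ell)=\{u_i>k\}\cup\{v_i>e\},\qquad d_i(\ell)=\int(v_{i-1}-e)^+-\int(v_i-e)^+ .
\]
On $E_i(\ell)$ we have $u_i\ge k$ and $v_i\ge e$. Hence
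\begin{equation}\label{entropy}
(v_{i-1}-e)^+-(v_i-e)^+=\tau\chi_{E_i(\ell)}Au_i+r_i(\ell),
\end{equation}
where $r_i(\ell)=(v_{i-1}-e)^+-\chi_{E_i(\ell)}(v_{i-1}-e)\ge0$. It follows that
\begin{equation}\label{diss}
d_i(\ell)=\tau\int_{E_i(\ell)}Au_i+\int r_i(\ell),\qquad\sum_{i\ge1}d_i(\ell)\le\int(v_0-e)^+ .
\end{equation}
By Lemma~\ref{lem:kato}, both terms that make up $d_i(\ell)$ are nonnegative.

A \emph{band} is a pair of levels $0\le\ell=(k,e)\le\ell'=(k',e')$. For $k<c<k'$ let $\ell_c=(c,e_c)$, where $e_c(x)=\max\gamma_x(c)$. Let $\bar d_i$ be the mean value of $d_i(\ell_c)$ over $c\in(k,k')$, and let $\bar d_i=0$ if $k=k'$. We associate with the band
\[
G(v)=(v-e)^+-(v-e')^+,\qquad F_i=E_i(\ell)\setminus E_i(\ell'),\qquad\mu_i=d_i(\ell)+d_i(\ell')+\bar d_i .
\]
By \eqref{diss},
\begin{equation}\label{musum}
\sum_{i\ge1}\mu_i\le3\int(v_0-e)^+ .
\end{equation}
The following estimate is the core of the paper. The width $k'-k$ does not appear in it.

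\begin{lemma}\label{lem:band}
Let $1\le j\le j'$ and $I=\{i:j<i\le j'\}$. Then
\begin{equation}\label{band}
\|G(v_{j'})-G(v_j)\|_1\le2\int_{F_j}(e'-e)+8\kappa\sum_{i\in I}\mu_i+2\kappa|I|\,\mu_j .
\end{equation}
Under the two-sided sector condition, \eqref{band} also holds for $0\le j'<j$, with $I=\{i:j'<i\le j\}$.
\end{lemma}

\begin{proof}
By \eqref{entropy},
\begin{equation}\label{gi}
g_i:=G(v_{i-1})-G(v_i)=\tau\chi_{F_i}Au_i+r_i(\ell)-r_i(\ell').
\end{equation}

\emph{Step 1 (The case $k=k'$).} Lemma~\ref{lem:kato}, applied to the union of $E_i(\ell')$ and $F_i\cap\{Au_i<0\}$, gives $\int_{F_i}(Au_i)^-\le\int_{E_i(\ell')}Au_i$. This is equivalent to $\int_{F_i}(Au_i)^+\le\int_{E_i(\ell)}Au_i$. By \eqref{diss} and \eqref{gi}, $\|g_i\|_1\le\mu_i$, and \eqref{band} follows.

\emph{Step 2 (A relative entropy).} From now on $k<k'$. For $c\in(k,k')$ split $G$ into an upper and a lower part,
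\[
U_c(v)=(v-e_c)^+-(v-e')^+,\qquad L_c(v)=(v-e)^+-(v-e_c)^+ .
\]
Write $\Delta$ for the value at $v_{j'}$ minus the value at $v_j$, and put
\[
R_c=\Delta U_c-\chi_{\{u_j>c\}}\Delta G .
\]
Where $u_j\le c$ we have $U_c(v_j)=0$, so $R_c=\Delta U_c\ge0$. There, $(\Delta L_c)^-$ vanishes unless $v_j>e$, and in that case the point lies in $F_j$. Where $u_j>c$, the function $L_c$ takes its largest value at $v_j$, so $R_c=-\Delta L_c\ge0$. There, $(\Delta U_c)^+$ vanishes unless $v_j<e'$, and in that case the point again lies in $F_j$. Therefore
\begin{equation}\label{Rc}
R_c\ge0,\qquad(\Delta U_c)^++(\Delta L_c)^-\le R_c+(e'-e)\chi_{F_j}.
\end{equation}
Next,
\[
|\Delta G|\le|\Delta U_c|+|\Delta L_c|=2(\Delta U_c)^++2(\Delta L_c)^-+\Delta L_c-\Delta U_c ,
\]
and $\int(\Delta L_c-\Delta U_c)$ equals $\sum_{i\in I}(d_i(\ell)-2d_i(\ell_c)+d_i(\ell'))$ up to sign. Let $\bar R$ be the mean value of $\int R_c$ over $c\in(k,k')$. Averaging in $c$ we obtain
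\begin{equation}\label{step2}
\|\Delta G\|_1\le2\bar R+2\int_{F_j}(e'-e)+2\sum_{i\in I}\mu_i .
\end{equation}

With $T$ as in Lemma~\ref{lem:trunc}, the mean value of $\chi_{\{u_i>c\}}$ is $\psi_i=T(u_i)/(k'-k)$. Hence
\begin{equation}\label{Rbar}
\bar R=\pm\sum_{i\in I}\big(\ip{g_i}{\psi_j}-\bar d_i+d_i(\ell')\big),
\end{equation}
with the plus sign if $j'\ge j$ and the minus sign otherwise. We have not used the sector condition so far. Taking $j=i$ and $j'=i-1$ in \eqref{Rbar}, and recalling that $\bar R\ge0$, we find
\begin{equation}\label{diag}
\ip{g_i}{\psi_i}\le\bar d_i-d_i(\ell')\qquad\text{for every }i\ge1.
\end{equation}

\emph{Step 3 (Use of the sector condition).} Let $y^i_n$ be given by Lemma~\ref{lem:trunc} for $u_i$, $E_i(\ell)$ and $E_i(\ell')$, and let $z_n^i=y^i_n/(k'-k)$. Then $0\le z^i_n\le1$ and $z_n^i\to\psi_i$ in $L^1$. By \eqref{diss} and \eqref{gi},
\[
\limsup_n\|g_i-\tau Ay_n^i\|_1\le d_i(\ell)+d_i(\ell').
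\]
Combined with \eqref{diag}, this gives $\limsup_n\ip{\tau Ay^i_n}{z^i_n}\le\mu_i$. Apply \eqref{sector} to $y_n^i$ and $y_n^j$, multiply by $\tau/(k'-k)$ and let $n\to\infty$. We get
\[
\ip{g_i}{\psi_j}\le\mu_i+\kappa(\mu_i+\mu_j).
\]
Under the two-sided condition the same bound holds for $-\ip{g_i}{\psi_j}$. In either case \eqref{Rbar} yields
\[
\bar R\le(2+\kappa)\sum_{i\in I}\mu_i+\kappa|I|\,\mu_j.
\]
Since $6+2\kappa\le8\kappa$, \eqref{band} follows from \eqref{step2}.
\end{proof}

Now take a finite increasing chain of levels from $\ell^-$ to $\ell^+$ which contains $0$. Consecutive levels form bands, the negative ones being handled by symmetry. Summing over these bands, define
\[
\sigma_i=\sum_{\text{bands}}\mu_i,\qquad\varrho=\sup_{j\ge1}\sum_{\text{bands}}\int_{F_j}|e'-e| .
\]
For fixed $j$, the sets $F_j$ of different bands are disjoint. Indeed, $E_j(\ell)$ decreases as $\ell$ increases, and $\{u_j>0\}\cup\{v_j>0\}$ does not meet $\{u_j<0\}\cup\{v_j<0\}$.

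\begin{proposition}\label{prop:disc}
For all integers $N,L\ge1$,
\begin{equation}\label{discA}
\|v_{N+L}-v_N\|_1\le2\varrho+10\kappa\frac LN\sum_{i\ge1}\sigma_i .
\end{equation}
Under the two-sided sector condition we also have, for $0\le N<N'$,
\begin{equation}\label{discB}
\|v_{N'}-v_N\|_1\le4\varrho+10\kappa\sum_{N<i\le N'}\sigma_i .
\end{equation}
\end{proposition}

\begin{proof}
The functions $G(v_i)$ of the positive bands add up to $v_i^+$, and similarly for $v_i^-$. So Lemma~\ref{lem:band} gives
\begin{equation}\label{sumband}
\|v_{j'}-v_j\|_1\le2\varrho+8\kappa\sum_{i\in I}\sigma_i+2\kappa|I|\,\sigma_j .
\end{equation}
By accretivity, $\|v_{j+L}-v_j\|_1$ is nonincreasing in $j$. Averaging \eqref{sumband}, with $j'=j+L$, over $1\le j\le N$ proves \eqref{discA}. For \eqref{discB}, add the inequalities \eqref{sumband} for $j'=N$ and $j'=N'$, and average over $N<j\le N'$.
\end{proof}

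\subsection{The regularizing effect}

\begin{theorem}\label{thm:reg}
Let Assumptions~\ref{as1}--\ref{as3} hold, let $v$ be the solution of \eqref{ACP}, and let $t,h>0$.
\begin{itemize}
\item[(i)] If $v_0\in[e^-,e^+]$ and $M=\|e^+-e^-\|_1$, then
\[
\|v(t+h)-v(t)\|_1\le40\,M\sqrt{\kappa h/t}.
\]
\item[(ii)] In the case of one graph, for every nonzero $v_0\in\cD$,
\[
\|v(t+h)-v(t)\|_1\le40\,\mathcal L(v_0)\sqrt{\kappa h/t},\qquad
\mathcal L(v_0):=\int|v_0|\log\Big(3+\frac{\nu(\Omega)|v_0|}{\|v_0\|_1}\Big).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Put $s=\sqrt{\kappa h/t}$.

(i) Let $n\ge1$. For $i=1,2$ and $0<q<n$, choose a level between $0$ and $\ell^+$ whose value on $\Omega_i$ is $qe_i^+/n$. Sort these levels, and do the same on the negative side. The resulting chain has at most $2n$ bands of each sign, and $|e'-e|\le(e^+-e^-)/n$ in each band. By the disjointness of the sets $F_j$ and by \eqref{musum},
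\begin{equation}\label{chain}
\varrho\le M/n,\qquad\sum_i\sigma_i\le6n\|v_0\|_1\le6nM .
\end{equation}
Letting $\tau\to0$ in \eqref{discA} we obtain
\[
\|v(t+h)-v(t)\|_1\le2M/n+60nMs^2.
\]
If $s<1/40$, the choice $n=\lceil1/(6s)\rceil\le1/(3s)$ bounds this by $32Ms$. If $s\ge1/40$, the trivial bound $M$ suffices.

(ii) By truncating $v_0$ we may assume that it lies in some interval $[e^-,e^+]$. Let $a=\|v_0\|_1/\nu(\Omega)$, $0<\ep\le1$ and $a_q=a((1+\ep)^q-1)$. Use the chain formed by $\ell^\pm$, $0$ and levels with those values $\pm a_q$ that lie in $(e^-,e^+)$. On each set $F_j$ the width of the band is at most $\ep(|v_j|+a)$. Since $\|v_j\|_1\le\|v_0\|_1\le\mathcal L(v_0)$, we get $\varrho\le2\ep\mathcal L(v_0)$.

The number of $q\ge0$ with $a_q<r$ is at most $3\ep^{-1}\log(3+r/a)$. So, by \eqref{musum},
\[
\sum_i\sigma_i\le3\sum_{q\ge0}\int(|v_0|-a_q)^+\le9\mathcal L(v_0)/\ep .
\]
Now \eqref{discA} gives $\|v(t+h)-v(t)\|_1\le(4\ep+90s^2/\ep)\mathcal L(v_0)$. If $s\le1/5$, take $\ep=5s$. Otherwise the trivial bound $2\|v_0\|_1$ suffices.
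\end{proof}

\subsection{Variation of trajectories and stabilization}\label{ss:stab}

\begin{theorem}\label{thm:stab}
Let Assumptions~\ref{as1}--\ref{as3} and the two-sided sector condition hold, and let $v$ be the solution of \eqref{ACP}.
\begin{itemize}
\item[(i)] If $v_0\in[e^-,e^+]$ and $M=\|e^+-e^-\|_1$, then for all $0\le t_0<\dots<t_r$,
\[
\sum_{i=1}^r\|v(t_i)-v(t_{i-1})\|_1\le50\,M\sqrt{\kappa r}.
\]
\item[(ii)] In the case of one graph, if $v_0\in\cD\cap L^2$ and $0\le s\le t$, then
\[
\|v(t)-v(s)\|_1^2\le(80\kappa)^2\nu(\Omega)\big(\|v(s)\|_2^2-\|v(t)\|_2^2\big).
\]
\item[(iii)] For every $v_0\in\cD$, $v(t)$ converges in $L^1$ to a stationary solution as $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Use the chain leading to \eqref{chain}, add \eqref{discB} over the $r$ time intervals, and let $\tau\to0$. The sum is then at most $4Mr/n+60\kappa nM$. If $r>2500\kappa$, take $n=\lceil\frac14\sqrt{r/\kappa}\rceil\le\frac12\sqrt{r/\kappa}$. Otherwise the trivial bound $rM$ suffices.

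(ii) Suppose first that $v_0\in[e^-,e^+]$. Use the chain formed by $\ell^\pm$, $0$ and levels whose values are the multiples of $\ep>0$ in $(e^-,e^+)$. Then $\varrho\le\ep\nu(\Omega)$. For $N<N'$, the function
\[
\delta(c)=\int(v_N-c)^+-\int(v_{N'}-c)^+,\qquad c\ge0,
\]
is nonnegative, and its integral is $\frac12(\|v_N^+\|_2^2-\|v_{N'}^+\|_2^2)$. The total variation of $\delta'$ is at most $\nu(\{v_N>0\})+\nu(\{v_{N'}>0\})$.

On an interval $Y$ of length $\ep$, $\delta$ differs from its chord by at most $\frac\ep4\operatorname{osc}_Y\delta'$. A nonnegative affine function is at most twice its mean. Therefore
\[
\sup_Y\delta\le\frac2\ep\int_Y\delta+\frac{3\ep}4\operatorname{osc}_Y\delta' .
\]
A band with values in $Y$ has $\sum_{N<i\le N'}\mu_i\le3\sup_Y\delta$. Put $Z=\|v_N\|_2^2-\|v_{N'}\|_2^2$. Summing over the bands of both signs we get $\sum_{N<i\le N'}\sigma_i\le3Z/\ep+\frac92\ep\nu(\Omega)$, and \eqref{discB} becomes
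\[
\|v_{N'}-v_N\|_1\le49\kappa\ep\nu(\Omega)+30\kappa Z/\ep .
\]
Optimizing in $\ep$ and letting $\tau\to0$ gives the claim. For general $v_0\in\cD\cap L^2$, the case $s=0$ follows by truncation of $v_0$ and Fatou's lemma. The semigroup property then gives all $s$.

(iii) If $v_0\in[e^-,e^+]$, then (i) shows that for each $\ep>0$ there are only boundedly many disjoint time intervals over which $v$ changes by at least $\ep$ in $L^1$. So $v(t)$ is Cauchy. By the contraction property this extends to $v_0\in\cD$, and the limit is a fixed point of the semigroup.
\end{proof}

\subsection{Nonlinear dynamical boundary conditions}

We return to random walk spaces. Let $\Omega=\Omega_1\cup\Omega_2\subset X$ have finite measure and let $\ba$ be a flux. Problem \eqref{P2} is \eqref{ACP} with $A=A_m$, $\Omega_1=W$ and $\Omega_2=\partial_mW$. For stabilization we use the condition
\begin{equation}\label{odd}
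|\ba(x,y,-r)|\le\kappa\,|\ba(x,y,r)|\qquad\text{for all }x,y,r.
\end{equation}
It holds with $\kappa=1$ for odd fluxes. It holds with $\kappa=C/c$ if $c|r|^{p-1}\le|\ba(x,y,r)|\le C|r|^{p-1}$.

\begin{theorem}\label{thm:dyn}
The operator $A_m$ satisfies Assumptions~\ref{as1} and~\ref{as2} with $\kappa=1$. Under \eqref{odd} it satisfies the two-sided sector condition with that $\kappa$. Consequently Theorem~\ref{thm:reg} applies to \eqref{P2}, and so does Theorem~\ref{thm:stab} if \eqref{odd} holds.
\end{theorem}

\begin{proof}
Inequality \eqref{ca} follows from \eqref{ibp}. Let $f\in L^\infty$ and $K=\|f\|_\infty$, and truncate the variable $r$ in $\ba$ at $\pm2K$. The resulting operator is monotone and continuous on $L^2$, so $u+\lambda A_mu=f$ is solvable for it. Testing with $(u-K)^+$ and $(u+K)^-$ gives $|u|\le K$, and the truncation has no effect.

Dropping $x$ and $y$ from the notation, we have
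\[
\ba(r)s\le\ba(r)r+\ba(s)s .
\]
Indeed, the left side is nonpositive if $rs\le0$. If $rs>0$, then $|s|\le|r|$ or $|\ba(r)|\le|\ba(s)|$. Under \eqref{odd} the same alternative, with $|\ba(r)|\le\kappa|\ba(s)|$, gives $|\ba(r)s|\le\ba(r)r+\kappa\,\ba(s)s$. Both sector conditions now follow from \eqref{ibp}.
\end{proof}

\subsection{Nonlinear boundary conditions}

To treat \eqref{P1} we include the boundary condition in the operator. A \emph{lifting} of $u\in L^\infty(\Omega_1)$ is a bounded extension to $\Omega$, still denoted by $u$, such that $w:=-A_mu\in\beta(u)$ a.e.\ in $\Omega_2$. We let $A_m^\beta u$ be the restriction of $A_mu$ to $\Omega_1$. Problem \eqref{P1} is \eqref{ACP} on the space $\Omega_1=W$, with $A=A_m^\beta$ and the single graph $\gamma$.

\begin{theorem}\label{thm:static}
The operator $A_m^\beta$ is well defined on $L^\infty(\Omega_1)$ and satisfies Assumptions~\ref{as1} and~\ref{as2} with $\kappa=1$. Under \eqref{odd} it satisfies the two-sided sector condition with that $\kappa$. Consequently, for every $v_0\in L^1(W)$ with values in $\overline{\operatorname{Ran}\gamma}$, the solution of \eqref{P1} satisfies \eqref{intro1}. Under \eqref{odd} it converges in $L^1$ as $t\to\infty$.
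\end{theorem}

\begin{proof}
\emph{Step 1 (Liftings and range condition).} Let $K^-\le0\le K^+$. Truncate $r$ in $\ba$ at $\pm(K^+-K^-)$, and put $\hat\beta(r)=\beta(r)+(r-K^+)^+-(K^--r)^+$. Consider the inclusion $A_mu+\hat\beta(u)\ni0$ in $\Omega_2$, together with one of the conditions
\[
u=f\ \text{ in }\Omega_1\qquad\text{or}\qquad\lambda^{-1}(u-f)+A_mu=0\ \text{ in }\Omega_1,
\]
where $K^-\le f\le K^+$. Each problem is governed, in $L^2(\Omega_2)$ or $L^2(\Omega)$, by the sum of a coercive maximal monotone operator and a continuous monotone operator with bounded range. So it has a solution. Testing with $(u-K^+)^+$ and $(K^--u)^+$ gives $K^-\le u\le K^+$, and the modifications have no effect. This proves the range condition and the existence of liftings. It also shows that nonnegative functions have nonnegative liftings.

\emph{Step 2 (Accretivity).} For a lifting $u$ and $\zeta\in L^\infty(\Omega)$,
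\begin{equation}\label{ibp2}
\int_{\Omega_1}\zeta A_mu=\int_\Omega\zeta A_mu+\int_{\Omega_2}\zeta w .
\end{equation}
Let $u$ and $\tilde u$ be liftings of the same function. Taking $\zeta=u-\tilde u$ in \eqref{ibp2} and using \eqref{ibp}, we get $(\ba(\nabla u)-\ba(\nabla\tilde u))\nabla(u-\tilde u)=0$ a.e. Hence $\ba(\nabla u)=\ba(\nabla\tilde u)$, and $A^\beta_m$ is single-valued. For liftings of different functions, $\zeta=\chi_{\{u>\tilde u+c\}}$ gives \eqref{ca}.

\emph{Step 3 (Sector condition).} Let $u$ and $\tilde u$ be nonnegative liftings. Then $w\ge0$, by the monotonicity of $\beta$ where $u>0$ and by the formula for $A_m$ where $u=0$. Likewise $\tilde w\ge0$. At each point of $\Omega_2$ we have $\tilde u\le u$ or $w\le\tilde w$, so $0\le w\tilde u\le wu+\tilde w\tilde u$. We conclude from \eqref{ibp2} and Theorem~\ref{thm:dyn}. Nonpositive functions are handled by symmetry.
\end{proof}

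Under the hypotheses of \cite{ST}, the operators $\cB$ of Theorems~\ref{thm:dyn} and~\ref{thm:static} are restrictions of the operators used there. So the solutions considered here are those of \cite{ST}.

\subsection{Local problems}

\begin{example}
Let $O\subset\R^N$ be a bounded Lipschitz domain and $1<p<\infty$. Let $a(x,\xi)$ be a Carath\'eodory function, monotone in $\xi$, with $a(x,\xi)\cdot\xi\ge c|\xi|^p$ and $|a(x,\xi)|\le C|\xi|^{p-1}$. Take $\Omega_1=O$ and $\Omega_2=\partial O$, with the volume and surface measures. For bounded $u\in W^{1,p}(O)$ and $z\in L^\infty(\Omega)$, write $Au=z$ if
\[
\int_Oa(x,\nabla u)\cdot\nabla\zeta\,dx=\int_\Omega z\zeta\,d\nu\qquad\text{for all bounded }\zeta\in W^{1,p}(O).
\]
The range condition and \eqref{ca} follow from the Browder--Minty theorem and truncation. For $f\in C^1(\overline O)$, testing with $J_\lambda f-f$ gives $\|J_\lambda f-f\|_2^2=O(\lambda)$, so $D(A)$ is dense. Young's inequality gives the two-sided sector condition with $\kappa=C/c$.

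Thus Theorems~\ref{thm:reg} and~\ref{thm:stab} hold for $\partial_t\gamma(u)\ni\operatorname{div}a(x,\nabla u)$ with the dynamical boundary conditions of \cite{AIMT}. With $\Omega=O$, the same verification covers homogeneous Dirichlet or Neumann conditions on any bounded open set.
\end{example}

\begin{example}
Let $-A$ generate a symmetric sub-Markovian semigroup on $L^2$, and restrict $A$ to the bounded functions $u$ for which $Au$ is bounded. Then Assumption~\ref{as1} holds, and the Cauchy--Schwarz inequality gives the two-sided sector condition with $\kappa=1$. This covers the fractional filtration equation on bounded domains.
\end{example}

\section{Optimality of the exponent}\label{sec:opt}

\begin{theorem}\label{thm:opt}
\begin{itemize}
\item[(i)] There is $c>0$ with the following property. For every large integer $K$ there are a finite connected weighted graph with $\nu(X)=1$, a maximal monotone graph $\gamma$, a solution $0\le v\le1$ of \eqref{ACP} with $A=A_m$ and $\ba(x,y,r)=r$, and a time $t>0$, such that for $h=t/(2K)$,
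\[
\|v(t+h)-v(t)\|_1\ge c\,\sqrt{h/t}\;\big(\log(t/h)\big)^{-3/2}.
\]
\item[(ii)] There are a countable probability space, a symmetric Markov generator $-A$ on it, a strictly increasing $\varphi\in C^\infty(\R)$ with $\varphi(0)=0$, and a solution $0\le v\le1$ of $v_t+A\varphi(v)=0$, such that
\[
\limsup_{h\to0^+}h^{-\alpha}\|v(t+h)-v(t)\|_1=\infty\qquad\text{for all }t\ge0\text{ and all }\alpha>1/2 .
\]
\end{itemize}
\end{theorem}

We first explain the construction. If the conductances along a chain of vertices grow very fast, currents are in effect passed on in one direction only. A vertex sitting at a jump of $\gamma$ then acts as a tank. When the incoming current changes sign, the tank must be filled or emptied before the change is passed on. Each tank can delay one step of a periodic staircase signal. We must delay all the steps by large amounts, without letting them overtake each other, and with little supply of constant currents. A random walk will select the step to be delayed, and we place all its paths side by side in a forest.

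Let $(\theta_r)_{r\ge0}$ be the simple random walk on $\{0,\dots,n\}$ in which a step leaving this set is suppressed. We start it from the uniform distribution, which is stationary. Given an integer $\Lambda\ge1$, define functions $H_r$ on $\{0,\dots,n\}$ by
\begin{equation}\label{H}
H_0=0,\qquad H_{r+1}(k)=\min_{k'}\big\{H_r(k')+\chi_{\{\theta_r\}}(k')+\Lambda|k-k'|\big\}.
\end{equation}
They are integer-valued and $\Lambda$-Lipschitz. Consequently $H_{r+1}=H_r$ or $H_{r+1}=H_r+\chi_{\{\theta_r\}}$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:dep}
Let $n$ be large and $R=n^4$. There is an integer $\Lambda=O(\log^3n)$ such that $\mathbb E\,H_R(k)\ge R/(8n)$ for all $k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(i)]
Let $n=2000K$, take $R$ and $\Lambda$ from Lemma~\ref{lem:dep}, and put
\[
L=\Lambda+2,\qquad P=2nL,\qquad b=\lceil\sqrt{3KL}\,\rceil .
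\]

\emph{Step 1 (Signals and tanks).} For $i\in\mathbb Z$ let $[i]=\operatorname{dist}(i,2n\mathbb Z)$. Given a $\Lambda$-Lipschitz function $H$, put $t_i=iL-H([i])$, so that $t_{i+1}-t_i\ge2$. Define the $P$-periodic signal
\[
s_H(t)=[i]\qquad\text{for }t_{i-1}\le t<t_i .
\]
For $0<k<n$, let $z_{H,k}$ be the continuous $P$-periodic function which equals $0$ on $[t_{-k},t_k-1]$, equals $1$ on $[t_k,t_{2n-k}-1]$, and is affine on the two remaining unit intervals. Put also $z_{H,0}=1$ and $z_{H,n}=0$. In all cases,
\begin{equation}\label{sign}
z_{H,k}=1\ \text{ where }s_H>k,\qquad z_{H,k}=0\ \text{ where }s_H<k .
\end{equation}

Suppose that $H'=H+\chi_{\{k\}}$ is also $\Lambda$-Lipschitz. Then $s_{H'}-s_H$ equals $[i+1]-[i]$ on the intervals $[t_i-1,t_i)$ with $[i]=k$, and vanishes elsewhere. Hence
\begin{equation}\label{delay}
s_{H'}-s_H=z_{H,k}'\ \text{ if }0<k<n,\qquad\int_0^P|s_{H'}-s_H|\,dt=1\ \text{ if }k\in\{0,n\}.
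\end{equation}
For $0<k<n$, the two plateaus of $z_{H,k}$ have lengths $2kL-1$ and $2(n-k)L-1$, and their centres are $P/2$ apart. Therefore
\begin{equation}\label{osc}
\frac1P\int_0^P|z_{H,k}(t+P/2)-z_{H,k}(t)|\,dt\ge\frac{\min\{k,n-k\}}n .
\end{equation}

\emph{Step 2 (The forest).} Its vertices are the paths $\omega=(\theta_0,\dots,\theta_r)$, $0\le r<R$, with probability $\pi_\omega>0$. The children of $\omega$ are its extensions by one step. The roots have $r=0$ and the leaves have $r=R-1$. The path $\omega$ determines $H_r$ and $H_{r+1}$. We put
\[
k_\omega=\theta_r,\qquad s_\omega=s_{H_r},\qquad\hat s_\omega=s_{H_{r+1}},\qquad z_\omega=z_{H_r,k_\omega}.
\]
Every child of $\omega$ has the signal $\hat s_\omega$. Call $\omega$ \emph{active} if $0<k_\omega<n$ and $H_{r+1}\ne H_r$. Define
\[
\Phi_\omega=\pi_\omega(s_\omega-k_\omega),\qquad f_\omega=\tfrac12\pi_\omega\big(\chi_{\{0\}}(k_\omega)-\chi_{\{n\}}(k_\omega)\big).
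\]
The mean step of the walk is $1/2$ at $0$, $-1/2$ at $n$, and zero elsewhere. So, if $\omega$ is not a leaf,
\begin{equation}\label{balance}
\sum_{\omega'\text{ child of }\omega}\Phi_{\omega'}-\Phi_\omega+f_\omega=\pi_\omega(\hat s_\omega-s_\omega).
\end{equation}
By stationarity, and by the definition of an active vertex,
\begin{equation}\label{masses}
\sum_{k_\omega=k}\pi_\omega=\frac R{n+1}\quad(0\le k\le n),\qquad
\sum_{\omega\text{ active},\ k_\omega=k}\pi_\omega=\mathbb E\,H_R(k)\quad(0<k<n).
\end{equation}

\emph{Step 3 (The weighted graph).} Let $0<\ep<1/(2n)$; it will be chosen last. Take $b$ copies of the forest, with vertices $(j,\omega)$ for $1\le j\le b$, and add vertices $p_0,\dots,p_b$. The edges are as follows.
\begin{itemize}
\item If $\omega=(\theta_0,\dots,\theta_r)$ with $r\ge1$, join $(j,\omega)$ to its parent with weight $\pi_\omega\ep^{r-R}$.
\item Join $(j,\omega)$ to $p_j$ if $k_\omega=0$, and to $p_{j-1}$ if $k_\omega=n$, in both cases with weight $\pi_\omega$.
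\end{itemize}
Give mass $\nu_x=\pi_\omega$ to each active vertex $x=(j,\omega)$, mass $bR$ to $p_0$ and to $p_b$, and mass $\ep$ to every other vertex. For small $\ep$ the total mass is at most $4bR$.

Let $\gamma$ be the staircase with $\gamma(0)=0$, jumps of height $1$ at $1,\dots,b$, and jumps of height $b$ at $\frac12$ and $b+\frac12$. Its range is $[0,3b]$. We consider the equation
\begin{equation}\label{net}
\nu_x\,v_t(x)=\sum_yw_{xy}\big(u(y)-u(x)\big),\qquad v\in\gamma(u).
\end{equation}

\emph{Step 4 (An approximate solution).} Let $Q=R/(2n+2)$. For $0\le t\le3KP$ define
\[
\tilde u(j,\omega)=j+\ep^{R-r}(s_\omega-k_\omega),\qquad\tilde v(j,\omega)=b+j-1+z_\omega,\qquad\tilde u(p_j)=j+\tfrac12,
\]
\[
\tilde v(p_0)=\frac{Qt}{bR},\qquad\tilde v(p_b)=3b-\frac{Qt}{bR},\qquad\tilde v(p_j)=b+j\quad(0<j<b).
\]
We have $3KPQ\le3KLR\le b^2R$. Together with \eqref{sign}, this shows that $\tilde v\in\gamma(\tilde u)$. Moreover, $\tilde v$ is Lipschitz in time.

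Let us compute the error in \eqref{net}, up to terms which are $O(\ep)$ for fixed $K$. The current from $(j,\omega)$ to its parent is $\Phi_\omega$, and the current that $(j,\omega)$ receives from $p_j$ or $p_{j-1}$ is $f_\omega$. By \eqref{masses}, the $j$th copy receives the total current $Q$ from $p_j$ and delivers $Q$ to $p_{j-1}$. So \eqref{net} holds at all the vertices $p_j$. By \eqref{delay} and \eqref{balance} it also holds at $(j,\omega)$, with two kinds of exceptions.
\begin{itemize}
\item The roots and the leaves of one copy contribute an error of at most $3n$ per unit time. Indeed, $|\Phi_\omega|\le n\pi_\omega$, and each generation has total probability $1$.
\item Each remaining vertex with $k_\omega\in\{0,n\}$ contributes at most $\pi_\omega$ per period. By \eqref{masses}, these add up to at most $2R/n$ per copy and per period.
\end{itemize}
The total error, summed over the vertices and integrated over $[0,3KP]$, is therefore at most
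\[
b\big(9nKP+6KR/n\big)+O(\ep)\le bR/200 .
\]
The last inequality holds for $K$ large and $\ep$ small, since $9nKP=O(n^3\log^3n)=o(R)$ and $6K/n=0.003$. Let $v$ be the solution of \eqref{net} with $v(0)=\tilde v(0)$. By accretivity, $\|v(t)-\tilde v(t)\|_1\le bR/200$ on $[0,3KP]$.

\emph{Step 5 (Conclusion).} By \eqref{osc}, \eqref{masses} and Lemma~\ref{lem:dep}, the mean value of $\|\tilde v(t+P/2)-\tilde v(t)\|_1$ over $t\in[KP,(K+1)P]$ is at least
\[
b\,\frac R{8n}\sum_{k=1}^{n-1}\frac{\min\{k,n-k\}}n=\frac{bR}{32}.
\]
Since $\|v(t+P/2)-v(t)\|_1$ is nonincreasing in $t$, it follows that
\[
\|v(KP+P/2)-v(KP)\|_1\ge\frac{bR}{32}-\frac{bR}{100}\ge\frac{bR}{50}.
\]
Now divide $v$ by $3b$, $u$ by $b+1$, and $\nu$ by its total mass. Multiply the weights by a small constant and add loops, so that $\sum_yw_{xy}=\nu_x$. Apart from the normalizations, these changes only rescale time. We obtain a weighted graph as in the statement, and times with $h=t/(2K)$, such that $\|v(t+h)-v(t)\|_1\ge1/(600b)$. As $b=O(K^{1/2}\log^{3/2}K)$, this proves (i).
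\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(ii)]
\emph{Step 1 (Smoothing).} In the normalized example of (i), the solution only involves the arc of $\gamma$ from $(0,0)$ to $(1,1)$. Approximate this arc, in the Hausdorff distance, by arcs $\{(\phi(s),s):0\le s\le1\}$, where $\phi$ is a smooth increasing bijection of $[0,1]$ whose derivatives all vanish at $0$ and $1$. The graph is finite, so the resolvents converge, by compactness and uniqueness. Moreover, $Au$ is uniformly bounded for $0\le u\le1$, so the error estimate of \cite{CL} for \eqref{euler} is uniform in $\phi$. Hence the solutions converge. Thus (i) holds, with $c/2$ in place of $c$, for an equation $v_t+A\phi(v)=0$ with such a $\phi$.

\emph{Step 2 (Gluing).} For $j\ge1$ take such an example $(X_j,\nu_j,A_j,\phi_j,v^j)$ with $K=K_j=K_0+2^{j^2}$, where $K_0$ is large. Multiply $A_j$ by a constant so that the time in (i) is $t=j$. Extend $\phi_j$ by $0$ to the left and by $1$ to the right, and put
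\[
\varphi(s)=\phi_0(s)+\sum_{j\ge1}\eta_j\,\phi_j(2^js-1).
\]
Here $\phi_0$ is smooth, vanishes on $[0,1]$ and is strictly increasing on each side of this interval. If $\eta_j>0$ tends to zero fast enough, $\varphi$ is smooth and strictly increasing, and $\varphi(0)=0$.

On the disjoint union of the $X_j$ take the probability measure $\sum_j2^{-j}\nu_j$, and let $A$ be the direct sum of the operators $2^{-j}\eta_j^{-1}A_j$. The function $v$ which equals $2^{-j}(1+v^j)$ on $X_j$ solves $v_t+A\varphi(v)=0$. Put $h_j=j/(2K_j)$. For $t\le j$,
\[
\|v(t+h_j)-v(t)\|_1\ge4^{-j}\,\frac c2\,(2K_j)^{-1/2}\big(\log(2K_j)\big)^{-3/2}.
\]
For $\alpha>1/2$, the right side divided by $h_j^\alpha$ tends to infinity.
\end{proof}

\appendix
\section{Deposition driven by a random walk}\label{app}

The rule \eqref{H} adds one unit of height at the position of the walker whenever the Lipschitz constraint allows it. It is the restricted solid-on-solid rule of \cite{KK}, with the sites chosen by a random walk. We show that a polylogarithmic Lipschitz constant is enough for a fixed proportion of the attempts to succeed.

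\begin{proof}[Proof of Lemma~\ref{lem:dep}]
Put
\[
J=\lceil\log_2(n+1)\rceil,\qquad\eta=\frac1{2J},\qquad S=1+48J^2,\qquad\Lambda=5JS .
\]
For an interval of integers $I\subset[0,R)$, let $N_I(k)$ be the number of $r\in I$ with $\theta_r=k$.

\emph{Step 1 (Comparison of occupation times).} We claim that, with probability at least $1/2$,
\begin{equation}\label{harnack}
N_I(k')\ge(1-\eta)N_I(k)-S|k-k'|\qquad\text{for all }I,\ k,\ k'.
\end{equation}
Let $d=|k-k'|\ge1$. The numbers $\xi_1,\xi_2,\dots$ of visits to $k'$ during the successive excursions from $k$ are independent and identically distributed. Starting from either of the two points, the walk reaches the other one before returning with probability $1/(2d)$. Hence $\mathbb E\,\xi_i=1$ and $\mathbb E\,\xi_i^2\le4d$. For $s=\eta/(2d)$ it follows that
\[
\mathbb E\exp(-s\xi_i)\le1-s+2ds^2\le\exp(-s(1-\eta)).
\]
By Markov's inequality, the probability that a given block of $l$ consecutive $\xi_i$ has sum at most $(1-\eta)l-(S-1)d$ is at most $\exp(-12J)\le n^{-12}$.

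There are at most $(n+1)^2R^2\le4n^{10}$ choices of $k$, $k'$ and a block among the first $R$ excursions. So, with probability at least $1/2$, none of these events occurs. An interval $I$ with $N_I(k)=l+1$ contains $l$ consecutive complete excursions, and \eqref{harnack} follows.

From now on assume \eqref{harnack}. Some site is visited at least $R/(n+1)$ times in $[0,R)$. Therefore, for large $n$, every site is visited at least $R/(2n)$ times.

\emph{Step 2 (A lower bound along paths).} For a sequence $q=(q_0,\dots,q_R)$ in $\{0,\dots,n\}$, let
\[
V(q)=\#\{r<R:q_r=\theta_r\},\qquad\operatorname{Var}(q)=\sum_{r<R}|q_{r+1}-q_r| .
\]
Iterating \eqref{H} shows that $H_R(k)$ is the minimum of $V(q)+\Lambda\operatorname{Var}(q)$ over all $q$ with $q_R=k$.

Fix $q$. For $0\le j\le J$ define a coarser sequence $q^j$ by $q^j_0=q_0$ and
\[
q^j_r=\begin{cases}q^j_{r-1}&\text{if }|q_r-q^j_{r-1}|<2^j,\\ q_r&\text{otherwise.}\end{cases}
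\]
Then $q^0=q$, the sequence $q^J$ is constant, and $|q^j-q|<2^j$. Moreover, $q^j$ has at most $2^{-j}\operatorname{Var}(q)$ jumps.

Cut $[0,R)$ at the jumps of $q^j$ and of $q^{j+1}$. The two sequences agree on the first interval. There are at most $\frac32\,2^{-j}\operatorname{Var}(q)$ other intervals, and on each of them the two sequences are constant and differ by less than $3\cdot2^j$. Applying \eqref{harnack} on every interval, we obtain
\[
V(q^j)\ge(1-\eta)V(q^{j+1})-5S\operatorname{Var}(q).
\]
Since $(1-\eta)^J\ge1/2$, iteration gives
\[
V(q)+\Lambda\operatorname{Var}(q)\ge\tfrac12V(q^J)\ge R/(4n).
\]
Thus $H_R(k)\ge R/(4n)$ for all $k$ with probability at least $1/2$. As $H_R\ge0$, the lemma follows.
\end{proof}

\end{document}
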